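\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathcal S^{\mathrm c}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\U}{\mathrm U}
\newcommand{\F}{\mathrm F}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\contr}[5]{\Bigl(#1\ \underset{#3}{\overset{#2}{\rightleftarrows}}\ #4,\ #5\Bigr)}

\numberwithin{equation}{section}

\begin{document}

\title{\bf The Lie algebra perturbation Lemma\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

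\begin{abstract}
\noindent Over a field, our main result reads as follows.

\noindent{\bf Theorem.} {\sl Let $\g$ be a differential graded Lie algebra, or
an sh-Lie algebra, over a field of characteristic $p>0$, and let a contraction
of $\g$ onto a chain complex $M$ be given, with homotopy $h$. Enlarge $M$ by two
generators, of degrees $p|a|$ and $p|a|-1$, for each element $a$ of even degree
in a homogeneous basis of $h\g$. The resulting graded module $M^+$ carries an
sh-Lie algebra structure which extends the transferred structure on $M$, and
there is a contraction
\[
\contr{\CC[M^+]}{\widetilde\nabla}{\Pi}{\CC[\g]}{H}
\]
of classifying coalgebras whose projection $\Pi$ is a morphism of coalgebras.}

\noindent The new generators are indispensable. A natural variant holds over
every commutative ring and for arbitrary modules. We determine exactly when the
Lie algebra perturbation Lemma holds in its original form, extend Halperin's
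theorem $\Ho(\U\g)\cong\U L$ to all differential graded Lie algebras over fields
of positive characteristic, and show that minimal Sullivan models over such
fields are not unique.
\end{abstract}

\section{Introduction}

Our aim is to find the form which the {\em Lie algebra perturbation Lemma\/}
takes over an arbitrary commutative ring $R$.

Given a contraction of a differential graded Lie algebra $\g$ onto a chain
complex $M$, Huebschmann \cite{pertlie} (Theorem 2.1), building on
\cite{huebstas}, constructs an sh-Lie algebra structure $\DD$ on $M$ and a
twisting cochain $\tau$. He asserts, moreover, that the adjoint $\overline\tau$
is the injection of a natural contraction of the classifying coalgebra $\CC[\g]$
onto $\Sc_{\DD}[sM]$. His projection is merely a chain map. The sequel
\cite{pertlie2} treats sh-Lie algebras. Berglund \cite{berglund} proved, for
algebras over general operads, that the projection can be made a morphism of
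coalgebras; over a field of characteristic zero such a projection also results
from Kontsevich's decomposition of an sh-Lie algebra into a minimal and a linear
contractible factor \cite{kontsevich}.

All these constructions of the contraction divide by integers. The preprint
\cite{pertlie} admits projective modules over a general ring but symmetrizes a
homotopy, \cite{pertlie2} assumes $\mathbb Q\subseteq R$, and Berglund shows that
his method needs this assumption. In fact the contraction need not exist. With
$h$ the given homotopy and $h\g$ projective, we shall prove that it exists
{\em if and only if the even part of $h\g$ is a rational vector space\/},
whatever the bracket (Theorem \ref{range}).

So the target of the contraction has to change. Theorem \ref{natural} provides a
natural contraction of $\CC[\g]$, with a morphism of coalgebras as projection,
under no hypothesis on the ring or on the modules. For $\mathbb Q\subseteq R$ it
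specializes to Huebschmann's theorem together with Berglund's improvement of the
projection. Theorem \ref{small} provides a contraction onto the classifying
coalgebra of an explicit extension $M^+$ of $M$. Section \ref{limits} shows that,
in general, this last target cannot be made smaller and the contraction onto it
cannot be made natural.

Over a field of characteristic $p$, iteration of $M\mapsto M^+$ produces a
minimal model $L$ of $\CC[\g]$ and an isomorphism $\Ho(\U\g)\cong\U L$. Halperin
\cite{halperin} obtained such an isomorphism for $p$ odd and $\g$ connected and
of finite type; we need none of these restrictions. The differential of $M^+$
turns out to be given by the operations $\tau_1$ and $\sigma_1$ of Cohen, Moore
and Neisendorfer \cite{cmn}. One would hope that the minimal model is unique up
to isomorphism. For Sullivan models in positive characteristic this is recorded
as an open question in the appendix of \cite{bazmun}. Theorem \ref{nonunique}
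answers it in the negative.

Several ingredients are classical. The map $\kappa$ below is a form of the
Kuranishi map, cf.\ \cite{goldmill}. The new generators come from the Cartier
isomorphism \cite{cartier}, lifted to the chain level as in \cite{delill}; the
resulting model for an abelian Lie algebra on two generators is written down in
\cite{scott}. The passage from $\g$ to $M^+$ may be viewed as a non-linear analogue
of the local Cartier transform of \cite{ogusvol}. The structure $\DD$ and the
cochain $\tau$ which we recover are those of \cite{pertlie}. What is new is the
contraction, which comes from a recursion for the {\em projection\/} in place of
the recursion for the injection used there.

\section{The perturbation Lemma over a general ring}
\label{statement}

We first fix the terminology. The ground ring $R$ is any commutative ring with
$1$. Modules are graded by the integers, with no boundedness or finiteness
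condition, differentials have degree $-1$, and the Koszul sign rule is in force.
The suspension $s$ satisfies $ds+sd=0$. A {\em contraction\/}
\begin{equation}
\contr{M}{\nabla}{\pi}{\g}{h}
\label{cont}
\end{equation}
consists of chain maps $\nabla\colon M\to\g$ and $\pi\colon\g\to M$ and an
operator $h$ of degree $1$ such that
\[
\pi\nabla=\Id,\qquad dh+hd=\Id-\nabla\pi,\qquad \pi h=0,\quad h\nabla=0,\quad hh=0.
\]

For a graded module $Y$ put
\[
\Sc[Y]=\Gamma[Y_\ev]\otimes\Lambda[Y_\odd]=\bigoplus_{n\ge0}\Sc_n[Y],
\]
where $\Gamma$ is the divided power algebra \cite{roby} and $\Lambda$ the
exterior algebra. This is a commutative and cocommutative Hopf algebra, with
product $\mu$ and diagonal $\Delta$, and
$\Sc[Y\oplus Z]=\Sc[Y]\otimes\Sc[Z]$. When $Y$ is projective or
$\mathbb Q\subseteq R$, it is the usual symmetric coalgebra, cf.\ Section 3 of
\cite{pertlie}. We call $n$ the {\em length\/}, write $\F_n$ for the part of
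length at most $n$, and write $\pr\colon\Sc[Y]\to Y$ for the projection. For a
linear map $f$ on $\Sc[Y]$, the symbol $f_n$ denotes its restriction to
$\Sc_n[Y]$, extended by zero, and $f_{<n}=f_1+\dots+f_{n-1}$. We call $f_1$ the
{\em linear term\/}.

A homogeneous map $\omega\colon\Sc[Y]\to Y$ with $\omega(1)=0$ determines the
coderivation $\widehat\omega=\mu(\omega\otimes\Id)\Delta$. A map
$f\colon\Sc[Y]\to Z$ of degree zero with $f(1)=0$ determines a morphism of
coalgebras $\overline f\colon\Sc[Y]\to\Sc[Z]$, its {\em adjoint\/}; see Section
\ref{pre}. We have $\pr\widehat\omega=\omega$ and $\pr\overline f=f$.
Coderivations and morphisms of this form will be called {\em standard\/}. When the
modules are projective or $\mathbb Q\subseteq R$, all those which respect the
coaugmentation are standard. A differential $d$ on $Y$ induces the differential
$\widehat{d\pr}$ on $\Sc[Y]$, again written $d$.

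An {\em sh-Lie algebra\/} is a chain complex $\g$ with a standard coderivation
$\partial$ of $\Sc[s\g]$ of degree $-1$ which lowers length and satisfies
$(d+\partial)^2=0$. Its {\em classifying coalgebra\/} $\CC[\g]=\Sc_\partial[s\g]$
has the differential $d+\partial$, and we put
$\tau_\g=s^{-1}\pr\colon\CC[\g]\to\g$. An {\em sh-morphism\/} is a standard
morphism of classifying coalgebras which is a chain map; it is {\em strict\/} when
it is induced by a linear map. A {\em differential graded Lie algebra\/} is the
case where $\pr\partial$ is concentrated in length two. Then $\tau_\g\partial$
encodes the bracket and the squaring operation $\mathrm{Sq}$ on odd elements; it
is customarily written $\frac12[\tau_\g,\tau_\g]$.

From now on, $\g$ is an sh-Lie algebra and a contraction \eqref{cont} is given.
Let
\[
K=s\ker\pi,\qquad E=\Sc[K],\qquad E_n=\Sc_n[K].
\]
Let $\NN\subseteq\{0,1,2,\dots\}$ be the additive monoid generated by the primes
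which are not invertible in $R$. We regard
\[
E_\NN=\bigoplus_{n\in\NN}E_n
\]
as a quotient of the differential graded coalgebra $E$. Thus $E_\NN=R$ when
$\mathbb Q\subseteq R$, and $E_\NN=\bigoplus_mE_{pm}$ in characteristic $p$.

\begin{Theorem}[Natural form]
\label{natural}
The contraction \eqref{cont} and the sh-Lie algebra structure of $\g$ determine a
length lowering coalgebra perturbation $\DD'$ of the differential of
$\Sc[sM]\otimes E_\NN$ and a contraction of filtered chain complexes
\begin{equation}
\contr{(\Sc[sM]\otimes E_\NN)_{\DD'}}{\widetilde\nabla}{\Pi}{\CC[\g]}{H}
\label{cnat}
\end{equation}
with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Pi$ is a morphism of differential graded coalgebras, and so is the
projection from $(\Sc[sM]\otimes E_\NN)_{\DD'}$ to $E_\NN$.
\item[\rm(b)] $\DD'$ restricts to an sh-Lie algebra structure $\DD$ on $M$, and
$\widetilde\nabla$ restricts to an sh-morphism
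$\overline\tau\colon\Sc_\DD[sM]\to\CC[\g]$. The cochain
$\tau=\tau_\g\overline\tau$ satisfies $\pi\tau=\tau_M$, $h\tau=0$, and
\begin{equation}
\tau=\nabla\tau_M+h\tau_\g\partial\overline\tau,\qquad
\tau_M\DD=\pi\tau_\g\partial\overline\tau.
\label{old}
\end{equation}
\item[\rm(c)] All these maps are natural for strict morphisms which commute with
the homotopies $h$.
\end{enumerate}
\end{Theorem}

The equations \eqref{old} determine $\tau$ and $\DD$ by induction on length. For a
differential graded Lie algebra they read $\tau=\nabla\tau_M+\frac12h[\tau,\tau]$
and $\tau_M\DD=\frac12\pi[\tau,\tau]$, which is the recursion of \cite{pertlie}.

To describe a smaller target, let $q$ be the greatest common divisor of the primes
which are not invertible in $R$. The case $q=0$, that is, $\mathbb Q\subseteq R$,
is settled by Theorem \ref{natural}. We have $q=p$ when $p$ is the only such
prime, for instance for a local ring of residue characteristic $p$, and $q=1$ when
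there are several.

\begin{Theorem}[Small form]
\label{small}
Suppose that $q\ne0$, that $h\g$ is projective, and that $(h\g)_\ev$ has a
homogeneous basis $(a_\alpha)$. Let $P$ be the abelian differential graded Lie
algebra with basis $a'_\alpha,a''_\alpha$, where
\[
|a'_\alpha|=q|a_\alpha|,\qquad |a''_\alpha|=q|a_\alpha|-1,\qquad
da'_\alpha=q\,a''_\alpha .
\]
Then there are an sh-Lie algebra $M^+$ with underlying graded module $M\oplus P$
and a contraction
\begin{equation}
\contr{\CC[M^+]}{\widetilde\nabla}{\Pi}{\CC[\g]}{H}
\label{csmall}
\end{equation}
in which $\Pi$ is an sh-morphism. The inclusion $(M,\DD)\to M^+$ and the
projection $M^+\to P$ are strict morphisms, and $\widetilde\nabla$ restricts to
$\overline\tau$.
\end{Theorem}

Over a local ring the basis exists as soon as $h\g$ is projective. The
differential of $M^+$ may have a component $P\to M$; see Proposition \ref{cmnprop}.

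\begin{Theorem}[Range of the original form]
\label{range}
Suppose that $h\g$ is projective. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For some sh-Lie algebra structure on the chain complex $M$, some
sh-morphism $\CC[M]\to\CC[\g]$ with linear term $\nabla$ is a quasi-isomorphism.
\item[\rm(ii)] Every non-zero integer acts bijectively on $(h\g)_\ev$.
\item[\rm(iii)] $\overline\tau$ is the injection of a contraction of $\CC[\g]$ onto
$\Sc_\DD[sM]$ whose projection is an sh-morphism, and $\overline\tau$ extends to an
isomorphism $\Sc_\DD[sM]\otimes E\to\CC[\g]$ of differential graded coalgebras.
\end{enumerate}
\end{Theorem}

For example, over a field of positive characteristic and for $M=\Ho(\g)$, the map
$\overline\tau$ is a quasi-isomorphism only when $d$ vanishes on $\g_\ev$.

The three contractions come from a single construction, which we now describe. Put
$V=s\g$ and $W=sM$, identify $W$ with a subcomplex of $V$ by means of $\nabla$, and
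keep the name $\pi$ for the projection $V\to W$. Put $h_s=-shs^{-1}$ and $A=h_sV$.
Then
\[
V=W\oplus K,\qquad K=A\oplus dA,\qquad \ker h_s=W\oplus A,
\]
the map $d\colon A\to dA$ is bijective, and $dh_s+h_sd$ is the projection onto $K$.
We write $C=\Sc[V]=\Sc[W]\otimes E$, $C_n=\Sc_n[V]$, and $Q=d+\partial$.

A {\em reduction\/} of $E$ is a contraction of $E$ onto a subcomplex $E'$, with
projection $\rho$ and homotopy $\eta$, such that
\begin{enumerate}
\item[--] $\rho$ and $\eta$ preserve length;
\item[--] $I=\ker\rho$ is a coideal;
\item[--] $\eta$ vanishes on $\Sc[A]\subseteq E$.
\end{enumerate}
In particular $1\in E'$ and $I\subseteq E_{>0}$. We give $E'\cong E/I$ the quotient
coalgebra structure. We put $C'=\Sc[W]\otimes E'$ and $J=\Sc[W]\otimes I$, so that
$C=C'\oplus J$, and we write $\rho$ and $\eta$ also for the operators
$\Id\otimes\rho$ and $\Id\otimes\eta$ on $C$. They satisfy
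$d\eta+\eta d=\Id-\rho$.

\medskip
\noindent{\bf Complement I.} {\sl Given a reduction, put
\begin{equation}
\kappa=dh_s\pr+h_s\pr Q\colon C\longrightarrow K .
\label{kappa}
\end{equation}
Define $f_n,\omega_n\colon C_n\to W$ by $f_1=\pi$, $\omega_1=d\pi$ and, for
$n\ge2$,
\begin{align}
G_n&=\overline{\kappa+f_{<n}}\colon C\longrightarrow C,\label{Gn}\\
\vartheta_n&=(f_{<n}Q-\omega_{<n}G_n)|_{C_n},\label{theta}\\
f_n&=-\vartheta_n\eta,\qquad \omega_n=\vartheta_n\rho .\label{rec}
\end{align}
Put $f=\sum f_n$, $\omega=\sum\omega_n$, $G=\overline{\kappa+f}$ and
$\delta=\sum_{n\ge2}\widehat\omega_n$. Then $G$ is an automorphism of the graded
coalgebra $C$, and}
\begin{equation}
fQ=\omega G,\qquad GQG^{-1}=d+\delta,\qquad \delta J\subseteq J.
\label{normal}
\end{equation}

\medskip
\noindent{\bf Complement II.} {\sl The operator $\DD'=\rho\delta|_{C'}$ is a
coalgebra perturbation, and
\begin{equation}
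\Pi=\rho G,\qquad
\widetilde\nabla=G^{-1}\sum_{n\ge0}(-\eta\delta)^n\big|_{C'},\qquad
H=G^{-1}\sum_{n\ge0}(-\eta\delta)^n\eta\,G
\label{formulas}
\end{equation}
constitute a filtered contraction of $\CC[\g]$ onto $C'_{\DD'}$. It has the
properties {\rm(a)} and {\rm(b)} of Theorem {\rm\ref{natural}}, with $E'$ in place
of $E_\NN$.}

\medskip
On each $\F_n$ these sums are finite. The recursion involves no division; the
ground ring enters only through the choice of the reduction.

\section{Technical preliminaries}
\label{pre}

For a general module $Z$ the coalgebra $\Sc[Z]$ need not be cofree, so adjoints
require a word of explanation.

\begin{Lemma}
\label{calculus}
Adjoints can be defined for arbitrary graded modules so that the following hold.
\begin{enumerate}
\item[\rm(1)] $\overline g\,\overline f=\overline{g\overline f}$, and
$\overline{\varphi\pr}=\Sc[\varphi]$ for $\varphi\colon Y\to Z$ linear of degree
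zero.
\item[\rm(2)] The component $\Sc_n[Y]\to\Sc_j[Z]$ of $\overline f$ vanishes for
$j>n$, equals $\Sc_n[f_1]$ for $j=n$, and depends only on $f_1,\dots,f_{n-j+1}$.
\item[\rm(3)] For standard coderivations $Q_1$ of $\Sc[Y]$ and $Q_2$ of $\Sc[Z]$ of
degree $-1$,
\[
Q_2\overline f-\overline fQ_1
=\mu\bigl((\pr Q_2\overline f-fQ_1)\otimes\overline f\,\bigr)\Delta .
\]
\item[\rm(4)] If $f_1$ is an isomorphism, then $\overline f$ has a standard inverse
and $\overline fQ_1\overline f^{\,-1}$ is standard.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that the modules are free. Inspection of monomials shows that
$\Sc[Z]$ is a subcoalgebra and a direct summand of the tensor coalgebra, and that,
for $n\ge2$, $\Sc_n[Z]$ consists of the invariant tensors killed by
$\chi\otimes\chi\otimes\Id^{\otimes(n-2)}$ for every linear form $\chi$ of odd
degree. Let $B$ be $\Sc[Y]$ or a quotient coalgebra of it. Then $B$ is
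cocommutative and $(\chi\otimes\chi)\Delta=0$ for every odd form $\chi$ on $B$.
Hence, for $f\colon B\to Z$, the morphism $\sum_jf^{\otimes j}\Delta^{(j)}$ from
$B$ to the tensor coalgebra has its values in $\Sc[Z]$. This is $\overline f$. The
formula gives (2). A morphism into a tensor coalgebra, or a coderivation along such
a morphism, is determined by its projection to $Z$, whence (1) and (3).

For $Y$ free, let $u_Y\colon\Sc[Y]\to\Sc[\Sc_{>0}[Y]]$ be the adjoint of the
projection onto $\Sc_{>0}[Y]$. It is natural in $Y$. The functor $\Sc_{>0}$
preserves reflexive coequalizers, as do tensor products and all free algebra
functors of finitary equational theories. Every module is functorially a reflexive
coequalizer of free ones. Hence $u$ extends to a natural transformation defined on
all graded modules, and we put $\overline f=\Sc[f]u_Y$; for free modules this is
the former adjoint. Choose surjections $a\colon Y^0\to Y$ and $b\colon Z^0\to Z$
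from free modules. Since $\Sc[Y^0]$ is free, $f$ lifts, length by length, to a map
$f^0$ with $bf^0=f\Sc[a]$, and naturality of $u$ gives
$\Sc[b]\overline{f^0}=\overline f\,\Sc[a]$. Standard coderivations lift in the same
way. As $\Sc[a]$ is surjective, $\overline f$ is a morphism of coalgebras with
$\pr\overline f=f$, and (1)--(3) follow from the free case.

In (4), $\overline f$ is bijective by (2), and by (1) its inverse is the adjoint of
$\pr\overline f^{\,-1}$. Now apply (3) to the standard coderivation $Q_2$ with
$\pr Q_2=fQ_1\overline f^{\,-1}$.
\end{proof}

We next look at the complex $E$. It is bigraded by
$E_{n,i}=\Sc_i[A]\otimes\Sc_{n-i}[dA]$, and $d$ has bidegree $(0,-1)$. Let
$\widehat h$ be the standard coderivation of $E$ given by $h_s\pr$. Both $d$ and
$\widehat h$ are derivations compatible with divided powers, and evaluation on
generators gives
\begin{equation}
\widehat h\,\widehat h=0,\qquad d\widehat h+\widehat hd=n\,\Id\quad\text{on }E_n .
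\label{euler}
\end{equation}
The complex $E$ is the tensor product of the differential graded coalgebras
\[
E^{\mathrm{Ko}}=\Gamma[A_\ev]\otimes\Lambda[d(A_\ev)],\qquad
E^{\mathrm{dR}}=\Lambda[A_\odd]\otimes\Gamma[d(A_\odd)],
\]
which are dual to a Koszul complex and to a de Rham complex. Note that
$A_\odd=s(h\g)_\ev$.

\begin{Lemma}
\label{red}
{\rm(1)} If $A_\ev$ is projective, $E^{\mathrm{Ko}}_{>0}$ is contractible.

{\rm(2)} A decomposition $E=E'\oplus I$ into bigraded subcomplexes, with $I$ a
contractible coideal, extends to a reduction.
\end{Lemma}

\begin{proof}
(1) If $A_\ev$ is free on one element $z$, the part of length $n>0$ has the basis
$\gamma_n(z)$, $dz\,\gamma_{n-1}(z)$, and $d$ maps the first element to the second.
The free case follows by taking tensor products, and the projective case is a
retract of the free one.

(2) The component $\eta_0$ of bidegree $(0,1)$ of a contracting homotopy of $I$ is
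again a contracting homotopy, and $\eta=\eta_0d\eta_0$ is one of square zero.
Extend it by zero on $E'$. Having bidegree $(0,1)$, it kills
$E_{n,n}=\Sc_n[A]$.
\end{proof}

\section{The main step}

The following Lemma establishes Complement I.

\begin{Lemma}
\label{main}
For $n\ge2$,
\begin{align}
\widehat\omega_nJ&\subseteq J,\label{m0}\\
d\vartheta_n+\vartheta_nd&=0\quad\text{on }J\cap C_n,\label{m1}\\
\vartheta_n&=\omega_n+df_n-f_nd,\label{m2}\\
f_{<n+1}Q&=\omega_{<n+1}G_{n+1}\quad\text{on }\F_n .\label{m3}
\end{align}
Consequently \eqref{normal} holds. Moreover, $(f,\omega)$ is the only pair with the
given linear terms such that $fQ=\omega\,\overline{\kappa+f}$, $\omega J=0$, and
each $f_n$ with $n\ge2$ is of the form $g_n\eta$.
\end{Lemma}

\begin{proof}
Since $QQ=0$, the definition \eqref{kappa} gives
\begin{equation}
\kappa Q=dh_s\pr Q=d\kappa .
\label{chain}
\end{equation}
The linear term of $\kappa$ is the projection onto $K$. Hence $G_n$ and $G$ have
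linear term $\Id_V$; they are automorphisms which induce the identity on
$\F_j/\F_{j-1}$. By Lemma \ref{calculus}(2),
\begin{equation}
G_{n+1}=G_n\ \text{ on }\F_{n-1},\qquad
G_{n+1}=G_n+f_n\ \text{ on }C_n,\qquad
G=G_{n+1}\ \text{ on }\F_n .
\label{steps}
\end{equation}

We have $\Delta J\subseteq J\otimes C+C\otimes J$ and $\omega_nJ=0$. The values of
$\omega_n$ lie in $W$, and $W\cdot J\subseteq J$. Since
$\widehat\omega_n=\mu(\omega_n\otimes\Id)\Delta$, this proves \eqref{m0}.

We prove the next three assertions by induction. For $n=1$, \eqref{m3} is the
identity $\pi d=d\pi$. Let $n\ge2$ and assume \eqref{m3} for $n-1$. The coderivation
$Q'=G_nQG_n^{-1}$ is standard and has square zero. Write $\pr_K$ for the
$K$-component of $\pr$. Since $\kappa=\pr_KG_n$, the identity \eqref{chain} yields
\[
\pr Q'=(\kappa+f_{<n})QG_n^{-1}=d\pr_K+\omega',\qquad
\omega'=f_{<n}QG_n^{-1}\colon C\longrightarrow W .
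\]
The map $(\omega'-\omega_{<n})G_n=f_{<n}Q-\omega_{<n}G_n$ vanishes on $\F_{n-1}$ by
the inductive hypothesis, and it equals $\vartheta_n$ on $C_n$. Therefore
\[
\omega'_j=\omega_j\quad(j<n),\qquad \omega'_n=\vartheta_n,\qquad
Q'=d+\sum_{j\ge2}\widehat{\omega'_j}.
\]
The $W$-component of $\pr Q'Q'=0$ is the equation $\omega'Q'=0$. On $C_n$ it reads
\[
d\vartheta_n+\vartheta_nd+\sum_{j=2}^{n-1}\omega_{n+1-j}\,\widehat\omega_j=0 .
\]
The sum vanishes on $J$, because $\widehat\omega_j$ preserves $J$ and
$\omega_{n+1-j}$ kills $J$. This proves \eqref{m1}.

The image of $\eta$ lies in $J$, so \eqref{m1} gives
$d\vartheta_n\eta=-\vartheta_nd\eta$. Hence
\[
df_n-f_nd=-d\vartheta_n\eta+\vartheta_n\eta d
=\vartheta_n(d\eta+\eta d)=\vartheta_n-\omega_n ,
\]
which is \eqref{m2}. By \eqref{steps}, the map $f_{<n+1}Q-\omega_{<n+1}G_{n+1}$
vanishes on $\F_{n-1}$, and on $C_n$ it equals
\begin{equation}
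\vartheta_n+f_nd-df_n-\omega_n .
\label{defect}
\end{equation}
This is zero by \eqref{m2}, and the induction is complete.

Letting $n$ grow we obtain $fQ=\omega G$. Together with \eqref{chain} this gives
$\pr GQG^{-1}=d\pr_K+\omega=\pr(d+\delta)$. Both coderivations being standard,
$GQG^{-1}=d+\delta$. Finally $\delta J\subseteq J$ by \eqref{m0}.

For uniqueness, consider a pair with the stated properties which agrees with ours
in lengths less than $n$. Then \eqref{defect} vanishes for this pair too. Compose
\eqref{defect} on the right with $\eta$ and with $\rho$. Since
$\omega_n=\omega_n\rho$, $f_n=g_n\eta$ and $\eta d\eta=\eta$, we obtain the two
equations \eqref{rec}.
\end{proof}

\section{The proof of the perturbation Lemma}

We use the following classical result \cite{brown}, \cite{gugenheim}.

\begin{Lemma}[Ordinary perturbation Lemma]
\label{ordinary}
Let $\iota,\rho,\eta$ be the injection, projection and homotopy of a contraction of
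$(C,d)$ onto $(C',d)$. Suppose that $(d+\delta)^2=0$ and that $\eta\delta$ is
locally nilpotent, and put $\Sigma=\sum_{n\ge0}(-\eta\delta)^n$. Then
$\Sigma\iota$, $\rho-\rho\delta\Sigma\eta$ and $\Sigma\eta$ are the injection,
projection and homotopy of a contraction of $(C,d+\delta)$ onto
$(C',d+\rho\delta\Sigma\iota)$.
\end{Lemma}

\begin{proof}[Proof of Complement II]
Lemma \ref{ordinary} applies since $\delta$ lowers length. From
$\delta J\subseteq J$ we get $\rho\delta\eta=0$, hence
$\rho\delta\Sigma=\rho\delta$. So the projection $\rho$ is not perturbed at all,
and the new differential of $C'$ is $d+\DD'$. This is the differential induced by
$d+\delta$ on the quotient coalgebra $C/J$. Transport along the isomorphism
$G\colon\CC[\g]\to(C,d+\delta)$ gives the contraction \eqref{formulas}, and
$\Pi=\rho G$ is a morphism of differential graded coalgebras. The image of $\delta$
lies in $W\cdot C$, so the projection $C'_{\DD'}\to E'$ is a chain map. This proves
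(a).

The operator $\delta$ preserves $\Sc[W]$ and restricts there to a standard
coderivation $\DD$. As $\eta$ kills $\Sc[W]$, the restriction of $\widetilde\nabla$
to $\Sc[W]$ is $\overline\tau=G^{-1}|_{\Sc[W]}$, an sh-morphism. Put
$t=\pr\overline\tau=s\tau$. From $(\kappa+f)\overline\tau=\pr$ we obtain
\[
\kappa\overline\tau=0,\qquad f\overline\tau=\pr .
\]
Since $h_s\kappa=h_s\pr$, the first equation gives $h_st=0$. Hence the image of
$\overline\tau$ lies in $\Sc[W]\otimes\Sc[A]$, which $\eta$ annihilates. So
$f_n\overline\tau=0$ for $n\ge2$, and the second equation becomes $\pi t=\pr$. Now
$\kappa=\pr_K+h_s\pr\partial$, so the first equation says that
\[
t=\pr-h_s\pr\partial\overline\tau .
\]
Applying $\pi\pr$ to $\overline\tau(d+\DD)=(d+\partial)\overline\tau$ we find
$\pr\DD=\pi\pr\partial\overline\tau$. Desuspension yields \eqref{old}, and (b) is
proved.
\end{proof}

By \eqref{old}, $\DD$ and $\tau$ do not depend on the reduction.

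\begin{proof}[Proof of Theorem \ref{natural}]
Take $E'=\bigoplus_{n\in\NN}E_n$ and $I=\bigoplus_{n\notin\NN}E_n$. The latter is a
coideal because $\NN$ contains $0$ and is closed under addition. Every positive
integer $n\notin\NN$ is invertible in $R$. Put $\eta=\frac1n\widehat h$ on $E_n$ for
these $n$, and $\eta=0$ on $E'$. By \eqref{euler} this is a reduction. It is
natural, and so is every step in Complements I and II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Put $y_\alpha=sa_\alpha$ and $x_\alpha=dy_\alpha$. Then $E^{\mathrm{dR}}$ is the
tensor product of the coalgebras $T_\alpha=\Lambda[y_\alpha]\otimes\Gamma[x_\alpha]$
(for infinitely many factors, the union of the finite tensor products). Drop the
index for a moment. The part $T_n$ of length $n>0$ has the basis $\gamma_n(x)$,
$y\gamma_{n-1}(x)$, and
\begin{equation}
d\bigl(y\gamma_{n-1}(x)\bigr)=n\gamma_n(x).
\label{dT}
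\end{equation}
If $q\nmid n$, then $n$ is invertible and $T_n$ is contractible. Put $y'=sa'$ and
$x'=-sa''$, so that $dy'=qx'$. Define $T\to\Lambda[y']\otimes\Gamma[x']$ to be zero
on $T_n$ for $q\nmid n$, and otherwise by
\begin{equation}
\gamma_{qm}(x)\longmapsto\gamma_m(x'),\qquad
y\gamma_{qm-1}(x)\longmapsto y'\gamma_{m-1}(x').
\label{cartier}
\end{equation}
This is a chain map by \eqref{dT}. It is a morphism of coalgebras because $y$ is
primitive and $\Delta\gamma_n(x)=\sum_{i+j=n}\gamma_i(x)\otimes\gamma_j(x)$.

The tensor product of these maps and of the counit of $E^{\mathrm{Ko}}$ is a
morphism $E\to\Sc[sP]$ of differential graded coalgebras. The complex $E$ is the
direct sum of the subcomplexes
$E^{\mathrm{Ko}}_m\otimes\bigotimes_\alpha(T_\alpha)_{n_\alpha}$. Let $E'$ be the
sum of those with $m=0$ and all $n_\alpha$ divisible by $q$; it maps isomorphically
onto $\Sc[sP]$. The sum $I$ of the others is the kernel, hence a coideal. Each
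summand of $I$ has a contractible tensor factor, by \eqref{dT} or by Lemma
\ref{red}(1). So Lemma \ref{red}(2) provides a reduction with $E'\cong\Sc[sP]$.

Apply Complement II and identify $C'$ with $\Sc[s(M\oplus P)]$. Since $\rho$ is an
$\Sc[W]$-linear morphism of coalgebras and $\omega_n=\omega_n\rho$, the operator
$\DD'$ is the standard coderivation given by $\sum_{n\ge2}\omega_n|_{C'}$. The
linear term of $d+\DD'$ is a differential on $M\oplus P$, and the remaining terms
form an sh-Lie algebra structure. This defines $M^+$. The morphism $\rho\colon C\to C'$
is standard: this is automatic for $W$ free, and it follows in general on writing
$W$ as a quotient of a free module. Hence $\Pi$ is an sh-morphism. The remaining
assertions are (a) and (b).
\end{proof}

\section{The limits of the perturbation Lemma}
\label{limits}

Write $\Omega B$ for the cobar construction on a coaugmented differential graded
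coalgebra $B$, and $\theta\colon B\to\Omega B$ for the universal twisting cochain.
The twisted tensor product $B\otimes_\theta\Omega B$ contracts naturally onto $R$
\cite{hms}. All filtrations below are increasing, exhaustive and bounded below, so
a filtered chain map is a quasi-isomorphism when the associated graded map is one.

\begin{proof}[Proof of Theorem \ref{range}]
Clearly (iii) implies (i).

Assume (ii), and let $n>0$. Multiplication by $n$ is an automorphism of
$A_\odd\oplus d(A_\odd)$, and it induces multiplication by $n^n$ on
$E^{\mathrm{dR}}_n$. So $n$ acts bijectively on $E^{\mathrm{dR}}_n$, which is
contractible by \eqref{euler}. By Lemma \ref{red} there is a reduction with $E'=R$,
and Complement II gives the contraction in (iii), with $\Pi=\overline f$. Moreover
$\omega$ vanishes on $\Sc[W]\otimes E_{>0}$. Hence $\delta=\DD\otimes\Id$, and
$G^{-1}$ is the required isomorphism.

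Assume (i), and let $\overline g\colon\Sc[W]\to C$ be the given sh-morphism. The
adjoint $G_0$ of $\pr+\sum_{n\ge2}g_n\Sc[\pi]$ is an automorphism of $C$ which
restricts to $\overline g$. Replacing $Q$ by $G_0^{-1}QG_0$, we may assume that
$\Sc[W]$ is a subcomplex of $(C,Q)$ and that its inclusion is a quasi-isomorphism.
Then $\kappa$ vanishes on $\Sc[W]$. Apply Complement I to the trivial reduction
$E'=E$, $\eta=0$. The resulting $G$ is the identity on $\Sc[W]$. Conjugating by it,
we may assume in addition that the projection $C\to E$ is a morphism of
differential graded coalgebras.

Let $X=C\otimes\Omega E$ be the twisted tensor product for the twisting cochain
$C\to E\to\Omega E$. Filter it by total length, that is, by the sum of the length in
$C$ and the lengths of all cobar letters. The associated graded complex is
$\Sc[W]\otimes(E\otimes_\theta\Omega E)$. Hence the inclusion of the subcomplex
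$\Sc[W]\otimes1$ in $X$ is a quasi-isomorphism. By assumption, the map $X\to C$
induced by the augmentation of $\Omega E$ is then a quasi-isomorphism too. Its kernel
$Z$, spanned by the tensors with at least one cobar letter, is therefore acyclic.

Let $Z'\subseteq Z$ be the subcomplex spanned by the tensors with at least two cobar
letters. Splitting off the last letter gives $Z'=Z\otimes s^{-1}E_{>0}$ as a graded
module. Filter $Z'$ by the length of the last letter. The term of the differential
which applies the reduced diagonal to that letter lowers this filtration, so the
graded pieces are the untwisted complexes $Z\otimes s^{-1}E_n$. These are acyclic,
since $E_n$ has a finite filtration whose quotients $E_{n,i}$ are projective with
zero differential. Thus $Z'$ is acyclic, and so is $Z/Z'$, which is the untwisted
complex $C\otimes s^{-1}E_{>0}$. As $R$ is a direct summand of the complex $C$, we
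conclude that $E_{>0}$ is acyclic. So is its direct summand $E^{\mathrm{dR}}_{>0}$.

Put $B=d(A_\odd)\cong(h\g)_\ev$ and let $p$ be a prime. In $E^{\mathrm{dR}}_p$ the
elements of $\Gamma_p[B]$ are cycles, and the boundaries among them form the
submodule $B\cdot\Gamma_{p-1}[B]$. Hence $\Gamma_p[B]=B\cdot\Gamma_{p-1}[B]$. This
equality persists under base change and under passage to quotients of $B$. It fails
for a one-dimensional vector space over a field of characteristic $p$, where
$x\gamma_{p-1}(x)=p\gamma_p(x)=0$. So $B/\mathfrak mB=0$ for every maximal ideal
$\mathfrak m$ containing $p$. Projective modules over local rings being free,
$B_{\mathfrak m}=0$ for these $\mathfrak m$. Thus $p$ acts bijectively on all
localizations of $B$ at maximal ideals, and hence on $B$.
\end{proof}

The next Proposition rules out three conceivable improvements of Theorem \ref{small},
already for abelian Lie algebras and $M=0$. In particular it explains why, for
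$R=\mathbb Z$, that theorem removes only the odd part of $h\g$ and its boundaries.

\begin{Proposition}
\label{optimal}
Let $q\ne0$. In {\rm(1)} and {\rm(2)} let $\g$ be abelian with basis $a,da$, where
$|a|=2$.
\begin{enumerate}
\item[\rm(1)] Suppose that $R$ has no idempotents other than $0$ and $1$. If $\CC[\g]$
contracts, as a chain complex, onto $\CC[N]$ for some sh-Lie algebra $N$, then
$\CC[M^+]$ is a direct summand of the complex $\CC[N]$.
\item[\rm(2)] If $q>1$, there is no injective morphism of coaugmented graded
coalgebras $\CC[M^+]\to\CC[\g]$.
\item[\rm(3)] The contractions in Theorem {\rm\ref{small}} and in Theorem
{\rm\ref{range}(iii)} cannot in general be chosen natural.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Here $\CC[\g]=T$ has rank one in each of the degrees $0,2,3,4,\dots$, and $T_n$
occupies the degrees $2n$ and $2n+1$ for $n>0$. An idempotent of $T$ is $0$ or $1$ in
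each degree. By \eqref{dT}, therefore, $\CC[N]\cong R\oplus\bigoplus_{n\in S}T_n$ for a
set $S$ of positive integers which contains all those not invertible in $R$. Let
$m=\min S$. The projective module $sN$ has rank one in the degrees $2m$ and $2m+1$, and
these two summands generate a submodule of $\Sc[sN]$ of rank one in all degrees $2mj$
and $2mj+1$, $j\ge1$. So $S$ contains the positive multiples of $m$. Suppose that it
contains other elements, the least being $m'$. Comparison of ranks shows that the next
non-zero component of $sN$ lies in degree $2m'$. But then $\Sc[sN]$ has rank at least
two in degree $2mm'$, which is impossible. Hence $m$ divides every element of $S$, so
$m\mid q$, and $S$ contains the positive multiples of $q$.

(2) The primitive element $x'$ has degree $2q>3$, whereas the primitives of $T$ lie in
the degrees $2$ and $3$.

(3) Let $p$ be a prime which is not invertible. Take $\g$ abelian, $M=0$, and $A$ free
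on elements $z_1,\dots,z_p$ of the same even degree. Then $M^+=0$, and $\Pi$ is the
counit. The cyclic permutation $c$ of the $z_i$ is an automorphism of the data; suppose
that $H$ commutes with it. Put $e=z_1\cdots z_p$ and $e'=dz_1\,z_2\cdots z_p$, so that
$de=\sum_{i=0}^{p-1}c^ie'$. The linear form $\chi$ which picks out the coefficient of
$e$ is $c$-invariant and vanishes on boundaries. Hence
$1=\chi(dH+Hd)e=p\,\chi(He')$, a contradiction.
\end{proof}

\section{Minimal models over a field}

In this section $R$ is a field of characteristic $p>0$; the value $p=2$ is allowed.
Every chain complex then contracts onto its homology, so Theorem \ref{small} applies
with $M=\Ho(\g)$ and $q=p$. We may thus define a sequence of sh-Lie algebras and
surjective sh-morphisms
\[
\g^{(0)}=\g,\qquad \g^{(k+1)}=\Ho(\g^{(k)})^+,\qquad
\Pi\colon\CC[\g^{(k)}]\longrightarrow\CC[\g^{(k+1)}].
\]
The linear term of $\Pi$ is $\pi\colon\g^{(k)}\to\Ho(\g^{(k)})\subseteq\g^{(k+1)}$.
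The direct limit along the linear terms,
\[
L=\varinjlim\g^{(k)}=\varinjlim\Ho(\g^{(k)}),
\]
therefore has zero differential. An sh-Lie algebra with zero differential is called
{\em minimal\/}; the length two part of its structure is a graded Lie algebra. In the
universal enveloping algebra $\U$ we impose the relations $z^2=\mathrm{Sq}(z)$ for odd
$z$ along with the commutator relations.

\begin{Theorem}
\label{minimal}
For every sh-Lie algebra $\g$, the coalgebra $\varinjlim\CC[\g^{(k)}]$ is isomorphic to
$\CC[L]$ for a minimal sh-Lie algebra structure on $L$, and $\CC[\g]\to\CC[L]$ is a
surjective quasi-isomorphism. When $\g$ is a differential graded Lie algebra,
$\Ho(\U\g)\cong\U L$ as graded Hopf algebras.
\end{Theorem}

\begin{proof}
Let $B$ be the limit. It is a quotient coalgebra of $\CC[\g]$. Direct limits are exact
and commute with tensor products, so $\CC[\g]\to B$ is a quasi-isomorphism and the space
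of primitives of $B$ is $sL$. Choose a linear retraction $B\to sL$ which kills $1$. As in
the proof of Lemma \ref{calculus}, it has an adjoint $j\colon B\to\Sc[sL]$. Being
injective on primitives, $j$ is injective. The composite $\CC[\g^{(k)}]\to\Sc[sL]$ has
the canonical map $\ell_k\colon s\g^{(k)}\to sL$ as its linear term, and every element of
$\Sc_n[sL]$ lies in the image of $\Sc_n[\ell_k]$ for some $k$. By Lemma
\ref{calculus}(2) and induction on length, $j$ is surjective. The differential of $B$
vanishes on $sL$, so it defines a minimal structure.

Each $\Omega\Pi$ is a quasi-isomorphism. Indeed, filter $C$ and $C'\subseteq C$ by the
length in $C$, and their cobar constructions by total length. The graded map associated
with $\Pi$ is the homotopy equivalence $\rho$. In a fixed total length, the filtration by
the number of cobar letters is finite, and on its quotients $\Omega\rho$ is given by
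tensor powers of $\rho$. Passing to the limit, we find that
$\Omega\CC[\g]\to\Omega\CC[L]$ is a quasi-isomorphism.

Let $\mathcal S[Y]$ be the tensor product of the polynomial algebra on $Y_\ev$ and the
exterior algebra on $Y_\odd$. By Koszul duality \cite{priddy}, the natural map
\begin{equation}
\Omega\Sc[sY]\longrightarrow\mathcal S[Y]
\label{koszul}
\end{equation}
is a quasi-isomorphism when $Y$ has zero differential. In each length this says that a
finite sequence of functors of $Y$ is exact, so \eqref{koszul} is a quasi-isomorphism for
every chain complex $Y$.

Filter $\Omega\CC[L]$ by total length. By \eqref{koszul}, the first term of the spectral
sequence is $\mathcal S[L]$. It is spanned by products of the elements $\theta(sl)$,
$l\in L$, and these are cycles because $L$ is minimal. So the spectral sequence collapses
and $\operatorname{gr}\Ho(\Omega\CC[L])=\mathcal S[L]$. The boundaries of the elements
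$\theta(c)$, $c\in\Sc_2[sL]$, are the defining relations of $\U L$. We obtain a morphism of
filtered algebras $\U L\to\Ho(\Omega\CC[L])$ for which the composite
\[
\mathcal S[L]\longrightarrow\operatorname{gr}\U L\longrightarrow
\operatorname{gr}\Ho(\Omega\CC[L])
\]
is bijective. The first arrow is surjective, so both arrows are bijective and
$\U L\cong\Ho(\Omega\CC[L])$.

Now let $\g$ be a differential graded Lie algebra. The preceding paragraph, applied to the
underlying graded Lie algebra, gives the Poincar\'e--Birkhoff--Witt isomorphism
$\operatorname{gr}\U\g=\mathcal S[\g]$. By \eqref{koszul}, the morphism
$\Omega\CC[\g]\to\U\g$ induced by $\tau_\g$ is a quasi-isomorphism. Hence
$\Ho(\U\g)\cong\U L$. The cobar constructions are differential graded Hopf algebras with
primitive letters, and all the maps used send generators to primitive elements. So they
preserve the diagonals.
\end{proof}

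The first step of the iteration can be computed. For an element $a$ of even degree in a
differential graded Lie algebra, put
\[
\lambda(a)=\ad_a^{p-1}(da),\qquad
\sigma(a)=\sum_{0<i<p/2}\frac1{i!\,(p-i)!}
\bigl[\ad_a^{i-1}(da),\ad_a^{p-i-1}(da)\bigr],
\]
except that $\sigma(a)=\mathrm{Sq}(da)$ when $p=2$. For odd $p$ these are, up to sign, the
elements $\tau_1(a)$ and $\sigma_1(a)$ of \cite{cmn}.

\begin{Proposition}
\label{cmnprop}
Let $\g$ be a differential graded Lie algebra and $M=\Ho(\g)$. The elements
$\lambda(a_\alpha)$ and $\sigma(a_\alpha)$ are cycles, and the differential of $M^+$ is
given by
\[
da'_\alpha=\pm\pi\lambda(a_\alpha),\qquad da''_\alpha=\pm\pi\sigma(a_\alpha).
\]
The map $\Ho(\g)\to\Ho(\U\g)$ is injective if and only if all these cycles are boundaries.
In that case $L=\Ho(\g)\oplus P$ as a graded vector space.
\end{Proposition}

\begin{proof}
Fix $\alpha$, drop it from the notation, and write $\gamma_n=\gamma_n(x)\in T$. Put
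$\beta(v)=\pr\partial(yv)$ for $v\in V$; up to sign this is the suspension of $\ad_a$. Define
$t\colon T\to V$ by
\[
t(y)=y,\qquad t(\gamma_n)=z_n=\beta^{n-1}(x)/n!\quad(0<n<p),
\]
and by zero on the other basis elements. Put $\varepsilon=\pr Q\overline t-td$. Then
$\varepsilon(y)=0$, and
\[
\varepsilon(y\gamma_{n-1})=\beta(z_{n-1})-n\,t(\gamma_n)\qquad(2\le n\le p),
\]
which is zero for $n<p$. If $\varepsilon$ vanishes on $\F_{n-1}$, Lemma \ref{calculus}(3)
gives $Q\overline t-\overline td=\varepsilon$ on $T_n$, and hence
$d\varepsilon+\varepsilon d=0$ on $T_n$. For $n<p$, \eqref{dT} then gives
$\varepsilon(\gamma_n)=0$. By induction $\varepsilon$ vanishes on $\F_{p-1}$. Thus
\begin{equation}
Q\overline t-\overline td=\varepsilon\quad\text{on }\F_p,
\label{eps}
\end{equation}
and, since $d=0$ on $T_p$, the values of $\varepsilon$ on $T_p$ are cycles. They are
\[
\varepsilon(y\gamma_{p-1})=\beta(z_{p-1})=\pm s\lambda(a),\qquad
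\varepsilon(\gamma_p)=\pm s\sigma(a).
\]
The first formula uses $(p-1)!=-1$. For the second, note that the length two part of
$\overline t(\gamma_p)$ is $\sum_{0<i<p/2}z_iz_{p-i}$ for $p$ odd and $\gamma_2(x)$ for $p=2$.

Write $\pr\Pi\overline t=\varphi+\psi$, where $\varphi=f\overline t$ has values in $W$ and
$\psi$ in $sP$. By \eqref{cartier} and Lemma \ref{calculus}(2), $\psi$ vanishes on $\F_{p-1}$,
while $\psi(\gamma_p)=x'$ and $\psi(y\gamma_{p-1})=y'$. Since $fQ=\omega G=\omega\Pi$,
application of $f$ to \eqref{eps} gives
\[
\omega\Pi\overline t-\varphi d=\pi\varepsilon\quad\text{on }\F_p .
\]
Let $1\le n\le p$ and suppose that $\varphi(\gamma_m)=0$ for $0<m<n$. Each term of an iterated
reduced diagonal of an element of $T_n$ has a factor $\gamma_m$ with $0<m<n$. Hence
$\Pi\overline t=\varphi+\psi$ on $T_n$. As $\omega_1=d\pi=0$, we obtain
$\omega\psi-\varphi d=\pi\varepsilon$ on $T_n$. For $n<p$ this gives $\varphi(\gamma_n)=0$, so
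the induction continues. For $n=p$ it gives $\omega(y')=\pi\varepsilon(y\gamma_{p-1})$ and
$\omega(x')=\pi\varepsilon(\gamma_p)$, which are the asserted formulas.

Under the isomorphism of Theorem \ref{minimal}, the map $\Ho(\g)\to\Ho(\U\g)$ becomes the
composite $\Ho(\g)\to\Ho(M^+)\to L\subseteq\U L$. If the differential of $M^+$ is non-zero, the
first arrow is not injective. If it is zero, the iteration stops and $L=M^+$.
\end{proof}

We turn to uniqueness. A simply connected {\em minimal Sullivan model\/} of a commutative cochain
algebra $\mathcal A$ is a cochain algebra, free as a strictly graded commutative algebra on
generators of degrees at least $2$ and with decomposable differential, together with a
quasi-isomorphism of algebras to $\mathcal A$. The substitution $\xi\mapsto\xi+du$ in the next
proof was used by Scott \cite{scott} (Example 2), for an abelian Lie algebra, to show that
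Halperin's isomorphism is not natural. The two Lie algebras which appear are graded variants of a
known pair with isomorphic enveloping algebras, cf.\ \cite{rileyusefi}.

\begin{Theorem}
\label{nonunique}
There is a differential graded Lie algebra $\g$ of dimension $p+4$, concentrated in positive
degrees, such that the cochain algebra dual to $\CC[\g]$ has two non-isomorphic simply connected
minimal Sullivan models. They are dual to the coalgebras $\CC[\Ho(\g)^+]$ for two contractions of
$\g$ onto $\Ho(\g)$. In particular, the graded Lie algebra $L$ of Theorem {\rm\ref{minimal}}
depends on the choices made.
\end{Theorem}

\begin{proof}
Let $\mathcal A$ be the free strictly graded commutative cochain algebra on generators
$u,du,\xi,\zeta_0,\dots,\zeta_p$, with
\[
|u|=2,\quad|\xi|=3,\quad|\zeta_i|=2i+3,\qquad
d\xi=d\zeta_0=0,\quad d\zeta_i=\xi\zeta_{i-1}\quad(1\le i\le p).
\]
The differential has only linear and quadratic terms, so $\mathcal A$ is dual to $\CC[\g]$ for a
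differential graded Lie algebra $\g$ as stated. Put $v=u^p$ and $w=u^{p-1}du$. The inclusion of
$\mathcal B=R[v]\otimes\Lambda[w]$, with zero differential, in $R[u]\otimes\Lambda[du]$ is a
quasi-isomorphism. Put
\[
\xi'=\xi+du,\qquad
\zeta'_i=\sum_{j=0}^{\min(i,p-1)}\frac{u^j}{j!}\,\zeta_{i-j}.
\]
Together with $u$ and $du$, these elements again generate $\mathcal A$ freely. Differentiating,
and using $(p-1)!=-1$, we find $d\xi'=d\zeta'_0=0$ and
\[
d\zeta'_i=\xi'\zeta'_{i-1}\quad(0<i<p),\qquad
d\zeta'_p=\xi'\zeta'_{p-1}+w\zeta'_0 .
\]
Hence
\[
\mathcal M=\mathcal B\otimes\Lambda[\xi,\zeta_0,\dots,\zeta_p],\qquad
\mathcal M'=\mathcal B\otimes\Lambda[\xi',\zeta'_0,\dots,\zeta'_p]
\]
are free differential graded subalgebras of $\mathcal A$ with quadratic differentials. Filter
$\mathcal M'$ and $\mathcal A$ by giving $\zeta'_i$ the weight $i$ and $u,du,\xi'$ the weight zero.
The filtration is finite, and in the associated graded algebras $\xi'$ and the $\zeta'_i$ are
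cocycles. So $\mathcal M'\to\mathcal A$ is a quasi-isomorphism, and likewise
$\mathcal M\to\mathcal A$. Both are minimal Sullivan models.

An isomorphism $\mathcal M\cong\mathcal M'$ would induce, on indecomposables, an isomorphism of the
graded Lie algebras dual to the quadratic differentials. Denote the dual bases by
$v^*,w^*,\xi^*,\zeta^*_i$ in both cases. Up to sign, the non-zero brackets of basis elements are
$[\xi^*,\zeta^*_{i-1}]=\zeta^*_i$ and, for $\mathcal M'$ only, $[w^*,\zeta_0^*]=\zeta^*_p$. The centre
of the first Lie algebra is spanned by $v^*,w^*,\zeta_p^*$, and that of the second by
$v^*,\zeta^*_p$. So the two are not isomorphic.

Finally, the spans of $\xi,\zeta_0,\dots,\zeta_p$ and of $\xi',\zeta_0,\dots,\zeta_p$ are complements
to the span of $u,du$ in the space of generators, and the linear part of $d$ vanishes on them. Each
determines a contraction of $\g$ onto $\Ho(\g)$. In both cases $\overline\kappa$ is dual to the
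inclusion of $R[u]\otimes\Lambda[du]$, and $\rho\colon E\to E'$ is dual to the inclusion of
$\mathcal B$ in that algebra. The homogeneous forms on $E$ which factor through $\eta$ are the
multiples of the $u^j$ with $p\nmid j$. Since $\zeta'_i-\zeta_i$ involves only such powers of $u$, the
uniqueness statement of Lemma \ref{main} identifies $\mathcal M$ and $\mathcal M'$ with the duals of the
two coalgebras $\CC[\Ho(\g)^+]$.
\end{proof}

\end{document}
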